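\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{{\bullet}}

\begin{document}

\title[Genus one broken Lefschetz fibrations up to isomorphism]
{Classification of genus one simplified broken Lefschetz fibrations up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two genus one simplified broken Lefschetz fibrations are isomorphic if and only if their total spaces are diffeomorphic and their monodromy groups are conjugate, and we list these fibrations on every $4$-manifold. For this we classify the genus one Lefschetz fibrations over the $2$-disk whose global monodromy is, up to sign, any power of a Dehn twist. For hyperbolic global monodromies we show that the monodromy group is not a complete invariant, and that no bounded number of stabilizations restores uniqueness.
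\end{abstract}

\maketitle

\section{Introduction}

By the work of Kas and Moishezon \cite{K,Mo}, a non-trivial relatively minimal genus one Lefschetz fibration over the $2$-sphere is determined up to isomorphism by its number of critical points. Since every closed oriented $4$-manifold admits a simplified broken Lefschetz fibration (SBLF) \cite{B,W}, one would like a similar theorem in this larger class. Baykur and Kamada \cite{BK} identified the total spaces of genus one SBLFs up to blow-ups, and Hayano \cite{H1,H2} identified them up to diffeomorphism. These results do not say when two such fibrations are isomorphic, and the description of isomorphism classes by monodromies in \cite{BH} requires genus at least three. This is the question we answer here.

The higher side of a genus one SBLF is a Lefschetz fibration over the $2$-disk with global monodromy $\pm s_1^k$, where $s_1$ is a Dehn twist and $k\in\Z$. For $k\geq0$, a factorization of this element into Dehn twists is determined up to Hurwitz equivalence by its length \cite{BK}; see also \cite{O1}. The blow-ups in \cite{BK} serve to reach this case. For $k<0$ uniqueness fails. Degtyarev \cite{D} built exponentially many inequivalent factorizations out of trivalent trees, and Auroux \cite{Au} found two for $k=-8$ which become equivalent when one factor $s_1$ is added. Hayano \cite{H1} gave a normal form, which is not unique, and Harder and Thompson \cite{HT} classified the fibrations associated with del Pezzo surfaces. For an arbitrary given element, representatives of all classes can be computed \cite{VCM,O1}, and Orevkov \cite{O2} reduced their equivalence to connectivity in a finite graph.

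We determine the classes for every $k$ and every length (Theorem~\ref{thm:factor}). They are distinguished by their monodromy groups. Apart from powers of Degtyarev's factorizations, there is at most one class with given product and length. The proof uses charts in the spirit of \cite{Ka,KMMW}, and a version of Orevkov's criterion which we prove in the form we need. We then analyze the gluings along the round cobordism and classify genus one SBLFs up to isomorphism (Theorem~\ref{thm:main}). For $p,q\geq1$, the manifold $p\,\CP\#q\,\CPb$ carries one with full monodromy group if $q\geq2$, one for each plane trivalent tree with $p/q+1$ leaves if $q$ divides $p$, and no others. Any other $4$-manifold carries at most one. One might hope that the monodromy group classifies factorizations of every element of $SL(2,\Z)$. We show that this is false for hyperbolic elements, and that it remains false after any fixed number of stabilizations (Theorem~\ref{thm:hyp}).

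\section{Preliminaries}

\subsection{Broken Lefschetz fibrations}

A \emph{broken Lefschetz fibration} is a smooth surjection from a compact oriented $4$-manifold to an oriented surface with two kinds of singularities. These are Lefschetz points, modeled on $(z_1,z_2)\mapsto z_1^2+z_2^2$ in oriented charts, and round circles, modeled on $(t,x_1,x_2,x_3)\mapsto(t,x_1^2+x_2^2-x_3^2)$. An \emph{isomorphism} is a pair of diffeomorphisms, of the total spaces and of the bases, which intertwines the maps. All diffeomorphisms of total spaces and bases preserve orientations.

In this article a \emph{genus one SBLF} is such a map $f:X\to S^2$, with $X$ closed, which is injective on its critical set and has exactly one round circle. The regular fibers are tori on one side of the round image and spheres on the other. All Lefschetz points lie on the torus side and have essential vanishing cycles. Thus our fibrations are relatively minimal, and we leave out the classical case of an empty round locus.

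\subsection{Monodromies and chart descriptions}

Let $a,b$ be the standard basis of $\Lambda=H_1(T^2)$, and let $s_1,s_2$ be the right-handed Dehn twists along $a,b$. A Dehn twist is determined by its image in $G=PSL(2,\Z)$, so we work in $G$. Put $u=(s_1s_2)^{-1}$ and $y=s_1s_2s_1$. Then
\[
G=\langle u,y\mid u^3,\,y^2\rangle,\qquad s_1=uy,\qquad s_2=yu .
\]
A \emph{factorization} of $g\in G$ is a tuple $F$ of conjugates of $s_1$ with product $g$. Its entries generate its \emph{monodromy group} $H(F)$. We write $F\cdot F'$ and $F^q$ for concatenations, and $\sim$ for Hurwitz equivalence, that is, equivalence under elementary transformations without global conjugation. Genus one Lefschetz fibrations over the disk $D$, with a marked fiber over a base point $*\in\partial D$, are classified by the Hurwitz classes of their factorizations \cite[Chapter 8]{GS}.

We use three standard facts about a factorization $F$ of $g$. First, $F\sim gFg^{-1}$. Second, if $g=1$, then $F\sim hFh^{-1}$ for all $h\in H(F)$. Third, if $g$ is a power of $s_1$, then
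\begin{equation}\label{eq:cat}
F\cdot(s_1)\ \sim\ (s_1)\cdot F\ \sim\ (s_1)\cdot s_1Fs_1^{-1}.
\end{equation}

Our charts are adapted to the above presentation of $G$. Let $K=L(3,1)\vee\RP^3$, so that $\pi_1K=G$ and $\pi_2K=0$. Let $\Pi\subset\RP^3$ be a projective plane missing the wedge point. Represent $u$ by a loop in $L(3,1)$, and $y$ by a projective line through the wedge point. Every word in $u^{\pm1},y$ then spells a loop in $K$.

\begin{defn}
Let $S$ be $D$ with finitely many open disks, called \emph{holes}, removed. A \emph{chart} for a word $w$ is a map $\phi:S\to K$, transverse to $\Pi$, which spells $w$ on $\partial D$ starting at $*$, and spells $uy$ around each hole. All circles are read counterclockwise. We put $\Gamma_\phi=\phi^{-1}(\Pi)$.
\end{defn}

The homomorphism $\phi_*$ defines a Hurwitz class of factorizations, with one factor for each hole. A path missing $\Gamma_\phi$ has monodromy in $\langle u\rangle$. A path running alongside $\Gamma_\phi$ maps into the ball $\RP^3\setminus\Pi$, so it contributes nothing to the monodromy.

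\begin{prop}\label{prop:chart}
Every factorization of the element represented by $w$ comes from a chart for $w$. If two charts for $w$ give the same Hurwitz class, then after a diffeomorphism of $D$ fixing $\partial D$ they are homotopic relative to $\partial S$.
\end{prop}

\begin{proof}
Write the factors as $h_is_1h_i^{-1}$, and map the arcs of a Hurwitz arc system to the loops $h_i$. The rest of $S$ is a disk with null-homotopic boundary, so the map extends. Given two equivalent charts, a diffeomorphism makes their holes and their factorizations coincide. The two values of $h_i$ then differ by an element of the centralizer $\langle s_1\rangle$ of $s_1$, and Dehn twists about the holes make them equal. Since $\pi_2K=0$, the charts are now homotopic.
\end{proof}

Let $F$ be a factorization of $s_1^k$ of length $n$. Abelianizing shows that $6$ divides $n-k$. We define the \emph{type} $(p,q)$ of $F$ by
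\[
n=p+q,\qquad k=q-5p .
\]
The type is additive under concatenation, and the product of $F$ in $SL(2,\Z)$ is $(-1)^ps_1^k$.

A \emph{branch} is a string of brackets and bullets which is either $\ell=[\bu]$, or $[AB]$ for two branches $A,B$. A \emph{tree string} is a string $ABC$, $\bu A$ or $A\bu$, where $A,B,C$ are branches. It has \emph{rank} $m$ if it has $m+1$ bullets, and then it has $5m-1$ symbols. It records a walk around a plane trivalent tree with $m+1$ leaves: we write a bracket for each side of an edge and a bullet for each leaf. Changing the starting point of the walk is called a \emph{rotation}. If the bullets of $T$ are in positions $i_0<\dots<i_m$, put
\[
F_T=\bigl(s_1^{1-i_m}s_2s_1^{i_m-1},\ \dots,\ s_1^{1-i_0}s_2s_1^{i_0-1}\bigr).
\]
These are Degtyarev's factorizations \cite{D}. We will see that $F_T$ has type $(m,1)$. The following two theorems are proved in Section~\ref{sec:mono}.

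\begin{thm}\label{thm:factor}
Let $k$ be any integer. A factorization of $s_1^k$ of type $(p,q)$ is Hurwitz equivalent to one of the following:
\begin{enumerate}
\item $(s_1)^q$, where $p=0$ and $q\geq0$;
\item $(F_T)^q$, where $q\geq1$ and $T$ is a tree string of rank $m=p/q\geq1$;
\item $(s_1)^{q-1}\cdot F_T$, where $q\geq2$ and $T$ is a tree string of rank $p\geq1$.
\end{enumerate}
In \textup{(3)} the class does not depend on $T$, and the monodromy group is $G$. In \textup{(2)} the monodromy group has index $6m$ and determines $T$. Two such groups are conjugate exactly when the strings are rotations of each other.

In particular, two factorizations of $s_1^k$ of the same length are Hurwitz equivalent if and only if they have the same monodromy group.
\end{thm}

\begin{thm}\label{thm:hyp}
For every $r\geq0$ there are two factorizations $F_1,F_2$ of length $6r+6$ of the same hyperbolic element, such that $F_1\cdot(s_1,s_2)^{3r}$ is not Hurwitz equivalent to any conjugate of $F_2\cdot(s_1,s_2)^{3r}$. For $r\geq1$, both of the latter have monodromy group $G$.
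\end{thm}

\subsection{Round handles}\label{sec:round}

A genus one SBLF decomposes as $X=X_h\cup X_r\cup X_l$. The \emph{higher side} $X_h$ is a Lefschetz fibration over $D$, and the \emph{lower side} $X_l$ is $S^2\times D^2$. The \emph{round cobordism} $X_r$ is obtained by attaching a $2$-handle to each fiber of $\partial X_h$, along a smooth family $Z$ of essential curves \cite{ADK,B}.

By the normal form near a round circle \cite[Section 3]{BH}, these handles form a bundle with structure group $O(2)$, acting in the standard way on the attaching circle. Since $\mathrm{Diff}(S^1)\simeq O(2)$, the parametrizations of the attaching curves are immaterial. So $X_h\cup X_r$, with its map, is determined by $X_h$ and the fiberwise isotopy class of $Z$; compare the proof of \cite[Theorem 1.1]{BH}. Since $\mathrm{Diff}^+(S^2)\simeq SO(3)$, there are two ways to attach $X_l$, which differ by the Gluck twist.

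\section{Simplified broken Lefschetz fibrations}

Mark the fiber of a genus one SBLF over $*$ so that the curve of $Z$ in it is $a$. The global monodromy of $X_h$ preserves $\pm a$, so we obtain a factorization $F$ of a power of $s_1$. Changing the marking conjugates $F$ by a power of $s_1$. We call $H(F)$ the \emph{monodromy group} of the SBLF. Its conjugacy class is an isomorphism invariant.

Conversely, fix such an $F$ with its Lefschetz fibration $X_h\to D$, and let $V\subset\Lambda$ be the span of the vanishing cycles. Away from small disks around the critical values, regard $X_h$ as a bundle of groups $T^2=\mathbb R^2/\Lambda$ with linear monodromy. Let $f_0$ be an SBLF with higher side $X_h$ whose family $Z$ consists of straight curves in the class $\pm a$. One exists, because every oriented $S^2$-bundle over $S^1$ is trivial.

For $v\in\Lambda$, let $\tau_v$ be the diffeomorphism of $\partial X_h$ which translates the fibers over a short interval $[0,1]$ next to $*$ by $\chi(\theta)v$, where $\chi$ increases from $0$ to $1$. It is the identity elsewhere. Let $f_v$ be obtained from $f_0$ by regluing $X_h$ by $\tau_v$.

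\begin{thm}\label{thm:glue}
Every genus one SBLF with factorization $F$ is isomorphic to some $f_v$. The fibrations $f_v$ and $f_{v+a}$ differ by the Gluck twist on the lower side. The isomorphism class of $f_v$ depends only on $v$ modulo $V+2\Z a$.
\end{thm}

\begin{proof}
The space of curves in $T^2$ isotopic to $a$ is homotopy equivalent to the circle of straight ones \cite{Gr}. So families of attaching curves, up to isotopy, are sections of a circle bundle over $S^1$, up to homotopy. Any two of them differ by some $\tau_{jb}$.

The map $\tau_a$ preserves $Z$. It extends over $X_r$ by rotating the $2$-handles, and on the lower boundary it turns the fiber spheres once about an axis. This is the Gluck twist. With Section~\ref{sec:round}, this proves the first two claims and shows that $f_{v+2a}\cong f_v$.

It remains to extend $\tau_c$ over $X_h$ for a vanishing cycle $c$, which is a classical observation of Moishezon \cite{Mo}. Continue the translation along a strip around the vanishing path, up to a small circle around the critical value. Over this circle, homotopy classes of sections form the group $\Lambda/(t_c-1)\Lambda=\Lambda/\Z c$, where $t_c$ is the twist along $c$. Our translation is therefore by a null-homotopic section. We undo it over an annulus and extend by the identity.
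\end{proof}

The following lemma will tell $f_v$ from $f_{v+a}$ when needed.

\begin{lem}\label{lem:spin}
Let $Y=X_h\cup X_r$. Then $\pi_1Y=\Lambda/(V+\Z a)$. The manifold $Y$ is spin if and only if some quadratic refinement $\xi$ of the mod $2$ intersection form of $T^2$ has $\xi(a)=0$, and $\xi(c)=1$ for every vanishing cycle $c$. If $Y$ is spin and $H_1(\partial Y;\Z_2)\to H_1(Y;\Z_2)$ is zero, then exactly one of the two ways of attaching $X_l$ gives a spin manifold.
\end{lem}

\begin{proof}
We build $Y$ from $T^2\times D$ by attaching $2$-handles along the vanishing cycles with fiber framing $-1$, a $2$-handle along $a$ with fiber framing $0$, and a $3$-handle \cite{B}. This gives the first two claims. Under the last hypothesis, all spin structures on $Y$ induce the same one on $\partial Y=S^1\times S^2$. The Gluck twist exchanges the two spin structures on $S^1\times S^2$, and only one of them extends over $X_l$.
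\end{proof}

\section{Monodromies of genus one Lefschetz fibrations over a $2$-disk}\label{sec:mono}

\subsection{Matchings}

Fix a word $w=u^{e_0}yu^{e_1}\cdots yu^{e_N}$. Its letters $y$ mark $N$ points on $\partial D$. These divide $\partial D$ into \emph{segments}, each carrying an exponent of $u$. The segment containing $*$ carries $e_N+e_0$.

A \emph{matching} $M$ is a set of disjoint chords joining marked points. The remaining marked points are \emph{single}. For a face $R$ of $D\setminus M$, let $s(R)$ be its number of single points and $e(R)$ the sum of the exponents of its segments. A \emph{diagram} is a matching with an integer \emph{weight} $\nu(R)\geq0$ on each face, such that
\begin{equation}\label{eq:cong}
s(R)+2\nu(R)\equiv e(R)\pmod 3 .
\end{equation}
Its \emph{length} is $\sum_R\bigl(s(R)+2\nu(R)\bigr)$. The matching determines the weights modulo $3$, and $w$ determines the length modulo $6$.

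A chart determines a diagram. The $1$-manifold $\Gamma_\phi$ consists of chords, \emph{pendant arcs} from a single point to a hole, \emph{free edges} joining two holes, and circles. Let $\nu(R)$ be the number of free edges in $R$. Then \eqref{eq:cong} follows from the homomorphism $G\to\Z_3$ with $u\mapsto1$, and the length is the number of holes.

The next lemma is known \cite{Mo,O1}.

\begin{lem}\label{lem:ell}
Every factorization of a power of $u$ is equivalent to $(s_1,s_2)^\nu$ for some $\nu$.
\end{lem}

\begin{proof}
Take a chart for the word $u^e$, and induct on its number of circles. Join the outermost components of $\Gamma_\phi$ to $*$ by disjoint paths missing $\Gamma_\phi$. A free edge contributes a conjugate of $(uy,yu)=(s_1,s_2)$ by a power of its product $u^{-1}$, and this is equivalent to $(s_1,s_2)$. A circle has trivial monodromy. By induction it contributes a conjugate of some $(s_1,s_2)^{3j}$, and this is equivalent to $(s_1,s_2)^{3j}$.
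\end{proof}

\begin{lem}\label{lem:diag}
\textup{(a)} Every diagram comes from a chart without circles. Charts with the same diagram give the same Hurwitz class.

\textup{(b)} Suppose that the two faces along a chord have total weight $\nu\geq1$. Deleting the chord and giving the merged face weight $\nu-1$ does not change the Hurwitz class.
\end{lem}

\begin{proof}
(a) Draw the required arcs and holes. Map a strip around each arc to $\RP^3$ so that every transversal is a projective line through the wedge point. What remains of a face $R$ is a planar surface whose boundary maps to $L(3,1)$ with total exponent $e(R)-s(R)-2\nu(R)\equiv0$. So the map extends over it, with values in $L(3,1)$.

Given two charts with the same diagram, a diffeomorphism makes their chords and pendant arcs, with the attached holes, coincide. The monodromies then agree on a neighborhood of the union of these with $\partial D$. Indeed, a path alongside a chord has trivial monodromy. A loop starting just before a single point and running along its pendant arc and around the hole has monodromy $yu=s_2$. The complement of this neighborhood is one disk for each face $R$, with $2\nu(R)$ holes and with boundary missing $\Gamma_\phi$. By Lemma~\ref{lem:ell}, diffeomorphisms supported in these disks make the monodromies agree everywhere.

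(b) Let $D'$ be a regular neighborhood of the chord, a free edge in an adjacent face, and a path joining them. It has two holes, and its boundary monodromy is conjugate to $u^{-1}$. By (a), we can refill $D'$ by a chart with two pendant arcs. By Lemma~\ref{lem:ell} the two fillings are equivalent.
\end{proof}

Let $n$ be congruent modulo $6$ to the lengths of the diagrams for $w$. Let $\mathcal G_n(w)$ be the finite graph whose vertices are the matchings that underlie a diagram of length $n$. Two vertices are adjacent if one is obtained from the other by
\begin{enumerate}
\item[(i)] deleting a chord,
\item[(ii)] moving one end of a chord to a single point, or
\item[(iii)] replacing two chords by two other chords with the same four ends.
\end{enumerate}
The following is our version of Orevkov's criterion \cite{O2}.

\begin{prop}\label{prop:crit}
The Hurwitz classes of factorizations of $w$ of length $n$ correspond bijectively to the components of $\mathcal G_n(w)$.
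\end{prop}

\begin{proof}
Two diagrams of length $n$ on one matching differ by repeatedly moving weight $3$ across a chord. Such a step preserves the class, by Lemma~\ref{lem:diag}(b) applied before and after it. So each vertex represents a single class. Every class is represented, by Proposition~\ref{prop:chart}.

Let $M,M'$ be adjacent, and let $R_0$ be the face of $M\cap M'$ containing the changed chords. Give both matchings the least possible weights outside $R_0$, and put the surplus inside $R_0$. For move (i), the total weights in $R_0$ differ by one, and Lemma~\ref{lem:diag}(b) applies. For (ii) and (iii), the total weights in $R_0$ have a common value $\nu_0$. If $\nu_0$ is at least the number of changed chords, then Lemma~\ref{lem:diag}(b) deletes these chords from both diagrams, with the same result. Otherwise $\nu_0=0$ in (ii), and $\nu_0\leq1$ in (iii). Cut the common pendant arcs and their holes out of $R_0$. We may take charts which differ only in the remaining disk. This disk contains either at most one hole, or a single free edge. In the latter case its boundary monodromy is conjugate to $u^{-1}$. In each case its factorization is unique up to equivalence. So $M$ and $M'$ represent the same class.

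Conversely, take two equivalent charts and a homotopy $\phi_t$ as in Proposition~\ref{prop:chart}. We may assume that the preimage of $\Pi$ in $S\times[0,1]$ is a surface on which $t$ is a Morse function with distinct critical values. Then $\Gamma_{\phi_t}$ changes by births and deaths of circles and by saddles. The matching can change only at a saddle between two different arcs, which pairs up their four ends anew. If four, three or two of these ends lie on $\partial D$, the change, if any, is (iii), (ii) or (i) respectively. If fewer do, there is no change. This gives a path in $\mathcal G_n(w)$.
\end{proof}

\subsection{Powers of a Dehn twist}

We now take $w=(yu^{-1})^N=s_1^{-N}$ with $N\geq1$, so that every segment has exponent $-1$. Call the segments and the single points of a face its \emph{corners}. They are cyclically ordered around the face. Let $|R|$ be the number of corners of $R$ plus $2\nu(R)$. Then \eqref{eq:cong} says that $3$ divides $|R|$.

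Consider a diagram of type $(p,q)$ and total weight $|\nu|$. We have $\sum|R|=N+n=6p$, and the number of faces is $1+(N-n)/2+|\nu|=1+2p-q+|\nu|$. Hence
\begin{equation}\label{eq:q}
q=1+|\nu|+\sum_R\Bigl(\frac{|R|}{3}-1\Bigr).
\end{equation}
In particular $q\geq1$, and $p\geq1$ because $5p=N+q$.

We write a matching as a string, with a pair of brackets for each chord and a bullet for each single point. A string by itself denotes the diagram with all weights zero. Concatenating strings concatenates the factorizations. Rotating a diagram, that is, moving the base point, conjugates the factorization by a power of $s_1$.

By \eqref{eq:q}, $q=1$ exactly when all weights vanish and every face has three corners. Such a face has three chords, or one chord and one single point. So the diagrams with $q=1$ are the tree strings, the tree being dual to the chords. Using the arcs that follow $\partial D$ and then a pendant arc, we see that a tree string $T$ of rank $m$ represents $F_T$. Thus $F_T$ has type $(m,1)$.

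Say that a factorization \emph{splits} if it is equivalent to some $(s_1)\cdot F'$. Rotations do not affect this property. By \eqref{eq:cat}, they do not change the class of a factorization that splits. So we may rotate freely in the next four lemmas.

\begin{lem}\label{lem:erase}
\textup{(a)} Erase a marked point from a diagram for $F$, with $N\geq2$. If it was an end of a chord, make the other end single and add the weights of the two merged faces. If it was single, raise the weight of its face by one. The result is a diagram for $(s_1)\cdot F$.

\textup{(b)} A diagram splits if it has a positive weight. It also splits if all weights vanish and, in some face, a single point and a segment are three corners apart.
\end{lem}

\begin{proof}
(a) Glue a half-disk with one hole to $D$ along the corresponding syllable $yu^{-1}$ of $w$, and continue the arc of $\Gamma_\phi$ ending there to the new hole. This is a chart for $(yu^{-1})^{N-1}$ with the stated diagram. The new factor is $s_1$, conjugated by the preceding part of $w$, which is a power of $s_1$.

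(b) In the first case, add a single point to a face of positive weight and lower that weight by one. In the second case, add a marked point in the segment and join it to the single point. This divides $R$ into faces with $3$ and $|R|-3$ corners. In both cases we get a diagram, and (a) applies to the new point.
\end{proof}

\begin{lem}\label{lem:prime}
A factorization of $s_1^{-N}$ of type $(p,q)$ is equivalent to $F_1\cdot\ldots\cdot F_q$, where each $F_i$ is $(s_1)$ or some $F_T$.
\end{lem}

\begin{proof}
We induct on $q$, the case $q=1$ being settled. Let $q\geq2$. If the factorization splits, apply induction to the remaining part. Otherwise all weights vanish, and by \eqref{eq:q} some face has at least six corners. Take a segment in this face. By Lemma~\ref{lem:erase}(b), the corner three steps further on is also a segment. Cut $D$ along an arc joining the two. The face falls into parts with $3$ and $|R|-3$ corners, so a rotation of the string is a concatenation of two non-empty diagrams. Both have smaller $q$, and induction applies. Rotating back only conjugates each $F_i$ by a power of $s_1$.
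\end{proof}

Call $P$ a \emph{core} if $[P]$ is a branch. So $P$ is $\bu$ or a pair of branches. For cores $P,P',Q,Q'$, move (iii) gives, up to rotation, the \emph{exchange rule}
\begin{equation}\label{eq:ex}
[Q]\,P\,[Q']\,P'\ \sim\ Q\,[P]\,Q'\,[P'].
\end{equation}
Both sides are diagrams of the same length. Each has one face with six corners, and its other faces have three.

\begin{lem}\label{lem:merge}
If $T\neq T'$ are tree strings, then $F_T\cdot F_{T'}\sim(s_1)\cdot F_{T''}$ for some tree string $T''$.
\end{lem}

\begin{proof}
Since $q=2$, it suffices to show that $TT'$ splits. Its base face has six corners. If $T$ and $T'$ have different shapes among $ABC$, $\bu A$, $A\bu$, then a single point of this face is three corners from a segment, and Lemma~\ref{lem:erase}(b) applies. If they have the same shape, then two corresponding branches differ. So a rotation of $TT'$ has the form $[Q]P[Q']P'$ with $Q\neq Q'$.

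We show that every such string splits, by induction on the length of $QQ'$. Apply \eqref{eq:ex}. If $Q=\bu$ and $Q'=A'B'$, we get $\bu[P]A'B'[P']$. Here the first bullet is three corners from the segment between $A'$ and $B'$, so the string splits. The case $Q'=\bu$ is symmetric. If $Q=AB$ and $Q'=A'B'$, we get $AB[P]A'B'[P']$, with $A\neq A'$ or $B\neq B'$. Up to rotation this has the original form, with the two differing branches in place of $[Q]$ and $[Q']$.
\end{proof}

\begin{lem}\label{lem:one}
If $T$ and $T'$ have the same rank, then $(s_1)\cdot F_T\sim(s_1)\cdot F_{T'}$.
\end{lem}

\begin{proof}
Write $T\approx T'$ for this relation. It holds for rotations. For branches $B_0,\dots,B_4$, with indices modulo $5$, put $T_i=B_i[B_{i+1}B_{i+2}][B_{i+3}B_{i+4}]$. We claim that
\[
B_i=\ell\quad\Longrightarrow\quad T_{i+2}\approx T_{i+3}.
\]
Take $i=0$. A rotation of $T_2$ is $\ell B_1[B_2[B_3B_4]]$. Erasing the opening bracket before $B_2$ gives $[\bu]\,B_1B_2\,[B_3B_4]\,\bu$. By \eqref{eq:ex} this is equivalent to $\bu[B_1B_2]B_3B_4\ell$, a rotation of $[B_1B_2]B_3B_4\ell\bu$. The last string is also obtained by erasing an opening bracket from $[B_1B_2]B_3[B_4\ell]$, which is a rotation of $T_3$. The claim now follows from Lemma~\ref{lem:erase}(a).

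Apply the claim with $(B_1,\dots,B_4)=(A,B,C,E)$, and with $B_0$ the rest of the tree. The trees $T_3,T_4,T_0,T_1,T_2$ give the following replacements, which are valid inside any tree string:
\[
[[[AB]C]E]\overset{A}{\approx}[A[[BC]E]]\overset{B}{\approx}[[AB][CE]]\overset{C}{\approx}[[A[BC]]E]\overset{E}{\approx}[A[B[CE]]].
\]
Each is allowed when the branch written above it is $\ell$.

We show by induction that these moves connect all branches with $m\geq4$ bullets. For $m=4$ the displayed chain contains all five branches. For $m\geq5$ it suffices to bring a branch $[A_1A_2]$ to the form $[A'\ell]$, since induction then applies to $A'$. While $A_2\neq\ell$, we shorten $A_2$ as follows.
\begin{itemize}
\item If $A_2=[\ell\ell]$, then $A_1=[AB]$, and $[[AB][\ell\ell]]\approx[[A[B\ell]]\ell]$.
\item If $A_2=[\ell[\ell\ell]]$, then $[A_1[\ell[\ell\ell]]]\approx[[A_1[\ell\ell]]\ell]$.
\item Otherwise $A_2=[[\ell\ell]\ell]$, or $A_2$ has at least four bullets. By induction we may assume $A_2=[[\ell\ell]E]$, and $[A_1[[\ell\ell]E]]\approx[[A_1\ell][\ell E]]$.
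\end{itemize}
Every tree string of rank $m$ is a rotation of some $\bu A$, where $A$ has $m$ bullets. This proves the lemma for $m\geq4$. For $m\leq3$ there is only one plane trivalent tree with $m+1$ leaves.
\end{proof}

The last lemma we need is due to Degtyarev \cite{D}. We include its short proof.

\begin{lem}\label{lem:group}
If $T$ has rank $m$, then $H(F_T)$ has index $6m$ in $G$ and determines $T$. Its conjugacy class determines $T$ up to rotation.
\end{lem}

\begin{proof}
Take a chart for $T$ without circles. The ribbon graph $\Theta$ dual to $\Gamma_\phi$ is the tree of $T$ with a loop attached at each leaf. It is a trivalent spine of $S$ with $2m$ vertices. Let $\mathcal T$ be the trivalent tree whose half-edges are the elements of $G$, where right multiplication by $u^{-1}$ turns about a vertex and right multiplication by $y$ reverses an edge.

Passing a corner of a face counterclockwise has monodromy $u^{-1}$, and crossing an arc has monodromy $y$. So the monodromy defines an equivariant map from the universal cover of $\Theta$ to $\mathcal T$, which is bijective on the half-edges at each vertex. It is therefore an isomorphism, and $H(F_T)\backslash\mathcal T=\Theta$. The index of $H(F_T)$ is the number $6m$ of half-edges of $\Theta$. The identity coset is the half-edge at which the walk $T$ starts. Conjugating the subgroup changes only this marked half-edge.
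\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Suppose first that $k<0$, and apply Lemma~\ref{lem:prime}. If all $F_i$ equal the same $F_T$, we are in case (2). Otherwise $q\geq2$, and by Lemma~\ref{lem:merge} we may assume that some $F_i$ is $(s_1)$. By \eqref{eq:cat}, this factor can be moved past the other blocks, and can be used to rotate any one of them. A rotation by one step changes a tree string, because it contains both bullets and brackets. So as long as two tree blocks remain, we can make them adjacent and distinct, and merge them by Lemma~\ref{lem:merge}. We end in case (3), whose class is unique by Lemma~\ref{lem:one}. Its monodromy group contains $s_1$ and a conjugate of $s_2$ by a power of $s_1$, so it is $G$. The statements about case (2) follow from Lemma~\ref{lem:group}, since rotations are conjugations.

For $k\geq0$ the theorem is that of \cite{BK}, and we can recover it using $w=(uy)^k$. A face bounded by exactly one chord has one more segment than it has single points, so its weight is at least $2$ by \eqref{eq:cong}. Hence Lemma~\ref{lem:diag}(b) deletes all chords in turn. We reach the empty matching with weight $(n-k)/2=3p$. So $p\geq0$, and there is one class of each type. It is (1) if $p=0$. If $p\geq1$, then $q\geq5p$, and it is (3).
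\end{proof}

\subsection{Hyperbolic elements}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Put $m=r+1$, $k=5m-1$ and $n=6m+6r<12m$. The word $z_j=u^{-1}(yu)^jyu^{-1}$ is conjugate to $s_1^{j+1}$. Let
\[
\alpha=z_{k-1},\qquad h=y\,z_k\,y\,z_{k+1}\cdots y\,z_{k+10n}\,y,\qquad
w=\alpha\,h\,\alpha\,h^{-1}\alpha^{-1}h\,\alpha^{-1}h^{-1}.
\]
The word $w$ is cyclically reduced and contains both $u$ and $u^{-1}$, so it is hyperbolic. For $k\leq j\leq k+10n$, each of $z_j$ and $z_j^{-1}$ occurs exactly twice in the cyclic word $w$. By Theorem~\ref{thm:factor}, the shortest factorizations of $\alpha$ and $\alpha^{-1}$ have lengths $k$ and $m+1$.

Read $w$ in the two ways
\[
w=\bigl(\alpha\,(h\alpha h^{-1})\,\alpha^{-1}\bigr)(h\alpha^{-1}h^{-1})
=\alpha\,\bigl(h\,\bigl(\alpha\,(h^{-1}\alpha^{-1}h)\,\alpha^{-1}\bigr)\,h^{-1}\bigr).
\]
In each reading, join the letters $y$ of every conjugating word to those of its inverse. Fill the remaining $\alpha$ and $\alpha^{-1}$ with shortest diagrams. We get matchings $M_1,M_2$ and factorizations $F_1,F_2$ of length $k+m+1=6m$. Appending $(s_1,s_2)^{3r}$ adds $3r$ to the weight of the base face. We show that $M_1$ and $M_2$ lie in different components of $\mathcal G_n(w)$.

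Take any diagram of length $n$, with matching $M$. Call a face \emph{thin} if it has two chords, no single points and weight zero. The two segments of a thin face have opposite exponents. At most $n$ faces have a single point or a positive weight. These include all faces bounded by one chord, since no exponent is zero. So the tree dual to $M$ has at most $n$ leaves, and hence at most $n$ vertices of degree three or more. There are thus at most $2n$ faces which are not thin. Their degrees add up to at most $4n$, so they contain at most $5n$ segments.

Call $j\in\{k,\dots,k+10n\}$ \emph{regular} if all segments of the four subwords $z_j^{\pm1}$ lie in thin faces. At most $5n$ indices are not regular. If $j$ is regular, then each copy of $z_j$ is joined by parallel chords to a copy of $z_j^{-1}$. So the four copies are joined as in $M_1$ or as in $M_2$, and we say that $j$ is of the first or the second kind.

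Diagrams on adjacent vertices have a common regular index. It is of the same kind for both, since at most two chords change. Therefore, on a path from $M_1$ to $M_2$, some vertex has regular indices of both kinds. Each of the four subwords $\alpha^{\pm1}$ is then cut off by a chord, in a disk whose boundary monodromy is conjugate to that subword. The four disks are disjoint, because the chords do not cross and each disk contains only one of the four subwords. So a chart has at least $2k+2(m+1)=12m>n$ holes, a contradiction.

By Proposition~\ref{prop:crit}, the two stabilized factorizations are inequivalent. Finally, $w$ is not a proper power: it could only be a square, but its two copies of $h$ are followed by $\alpha$ and by $\alpha^{-1}$. So $w$ generates its centralizer. Conjugation by $w$ preserves the Hurwitz classes, so no global conjugation makes the two equivalent.
\end{proof}

\section{Four-manifolds admitting genus one SBLFs}

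Let $L_j$ and $L_j'$, for $j\geq2$, be Pao's manifolds with fundamental group $\Z_j$ \cite{P}. We extend the notation by
\[
L_1=L_1'=S^4,\quad L_0=S^1\times S^3\,\#\,S^2\times S^2,\quad L_0'=S^1\times S^3\,\#\,\CP\#\CPb .
\]
We use the following results on total spaces. By \cite{BK}:
\begin{itemize}
\item the genus one SBLFs without Lefschetz points live exactly on the manifolds $L_j$ and $L_j'$, $j\geq0$;
\item an SBLF on $X$ with factorization $F$ can be blown up to an SBLF on $X\#\CPb$ with factorization $(s_1)\cdot F$;
\item the factorization $(s_1,s_2)^{3p}\cdot(s_1)^k$, with $p\geq1$ and $k\geq0$, gives the total space $p\,\CP\#(5p+k)\CPb$.
\end{itemize}
By Hayano's theorem \cite{H2}, a simply connected total space of a genus one SBLF is diffeomorphic to some $p\,\CP\#q\,\CPb$ or $\#_p\,S^2\times S^2$.

Let $f:X\to S^2$ be a genus one SBLF of type $(p,q)$. If $p\geq1$, then $V+\Z a=\Lambda$ by Theorem~\ref{thm:factor}, so $X$ is simply connected. Blowing up until $k\geq0$ shows that $b^+(X)=p$ and $b^-(X)=q$. So $X$ is $p\,\CP\#q\,\CPb$ unless it is spin. We go through the cases of Theorem~\ref{thm:factor}. In case (2), we may fix one string $T$ for each plane tree, by changing the marking.

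\medskip
\noindent\textbf{Full monodromy group.} Here $V=\Lambda$, so Theorem~\ref{thm:glue} gives exactly one SBLF. Since $a$ is a vanishing cycle, $X$ is not spin, by Lemma~\ref{lem:spin}.

\medskip
\noindent\textbf{Trees with at least three leaves.} A rotation of $T$ contains $[\bu][\bu]$. By the formula for $F_T$, there are vanishing cycles $c$ and $c+3a$ with $c\equiv b$ modulo $a$. Hence $V+2\Z a=\Lambda$, and there is exactly one SBLF for each plane tree. Since $\xi(c+3a)=\xi(c)+\xi(a)+1$, Lemma~\ref{lem:spin} shows that $X$ is not spin.

\medskip
\noindent\textbf{The tree with two leaves.} Here $p=q$, and $T=\bu[\bu]$ gives $V=\Z b+2\Z a$. So there are at most two SBLFs, $f_0$ and $f_a$. Lemma~\ref{lem:spin} applies with $\xi(a)=0$ and $\xi(b)=1$, and shows that exactly one of them has a spin total space. One therefore lives on $\#_p\,S^2\times S^2$, and the other on $p\,\CP\#p\,\CPb$.

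\medskip
\noindent\textbf{The case $p=0$.} Take for $X_h$ a family of Weierstrass cubics with $q$ nodal fibers, all with vanishing cycle $a$. Let the family $Z$ of $f_0$ pass through the zero section, and let $v=ia+jb$. The group $\pi_1Y$ is infinite cyclic on $b$. For $f_v$, the circle factor of $\partial Y=S^1\times S^2$ is homotopic in $Y$ to the image of the zero section under $\tau_v$, which represents $\pm jb$. So $\pi_1X=\Z/j\Z$, and $|j|$ is an invariant.

If $q\geq1$, then $V=\Z a$, so neither $i$ nor the Gluck twist matters. The fiberwise inversion of $X_h$ preserves $Z$ and conjugates $\tau_v$ to $\tau_{-v}$, so $f_{jb}\cong f_{-jb}$. There is thus exactly one SBLF for each $j\geq0$. By uniqueness it is a $q$-fold blow-up of one without Lefschetz points, and it lives on $L_j\#q\,\CPb\cong L_j'\#q\,\CPb$.

If $q=0$, take $f_0$ to be the product of a fixed Morse function with the circle over $X_r$, with the product gluing of $X_l$. The maps $-1$ and $s_1$ of $T^2$ preserve the curve $a$. Acting in the same way over every point of the circle, they extend to automorphisms of $X_h$ and of $X_r\cup X_l$. Hence $f_v\cong f_{-v}\cong f_{v+ja}$. So $f_v$ depends only on $|j|$ and on $i$ modulo $\gcd(2,j)$. For odd $j$ there is one SBLF, on $L_j\cong L_j'$. For even $j$ there are two, since by Lemma~\ref{lem:spin} exactly one of $f_{jb}$ and $f_{a+jb}$ has a spin total space. Their total spaces are $L_j$ and $L_j'$.

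\medskip
We collect these cases in our main theorem.

\begin{thm}\label{thm:main}
Two genus one SBLFs are isomorphic if and only if their total spaces are diffeomorphic and their monodromy groups are conjugate. The isomorphism classes are the following.
\begin{itemize}
\item On $p\,\CP\#q\,\CPb$ with $p,q\geq1$: if $q\geq2$, one class with monodromy group $PSL(2,\Z)$; and if $q$ divides $p$, one class for each plane trivalent tree with $p/q+1$ leaves, with monodromy group of index $6p/q$.
\item On $\#_p\,S^2\times S^2$ with $p\geq1$: exactly one class, with monodromy group of index $6$.
\item On each of $L_j\#q\,\CPb$ and $L_j'\#q\,\CPb$ with $j,q\geq0$: exactly one class, with cyclic or trivial monodromy group. These two manifolds, and their fibrations, coincide unless $q=0$ and $j$ is even.
\end{itemize}
Here plane trees are taken up to orientation-preserving homeomorphism of the plane.
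\end{thm}

The numbers of such trees with $2,3,4,\dots$ leaves are $1,1,1,1,4,6,19,49,\dots$, and they grow exponentially \cite{D}. For instance, $8\,\CP\#\CPb$ carries $49$ genus one SBLFs, $8\,\CP\#2\,\CPb$ carries two, and $8\,\CP\#3\,\CPb$ carries one.

\begin{cor}
A closed oriented $4$-manifold carries finitely many genus one SBLFs up to isomorphism. Any two of them become isomorphic after a single blow-up.
\end{cor}

\begin{proof}
Only the first item of Theorem~\ref{thm:main} has more than one class on a given manifold. There the blow-up adds a factor $s_1$, which makes the monodromy group all of $G$.
\end{proof}

\begin{rk}
Finiteness is special to genus one: in every higher genus some $4$-manifold carries infinitely many non-isomorphic SBLFs \cite{BH}.
\end{rk}

\begin{rk}
An element of finite order in $G$ has at most one Hurwitz class of each length, by Lemma~\ref{lem:ell} and by Proposition~\ref{prop:crit} for $w=y$; see also \cite{O1}. With Theorem~\ref{thm:factor}, this classifies all genus one Lefschetz fibrations over the disk with non-hyperbolic global monodromy. For hyperbolic elements, which do not arise from SBLFs, we do not obtain an explicit list. Inequivalent factorizations of such elements appear in \cite{D,Au}. Two factorizations of the same element and length always become equivalent after adding enough copies of $(s_1,s_2)^3$ \cite{KK}, and Theorem~\ref{thm:hyp} shows that the number of copies needed is unbounded.
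\end{rk}

\end{document}
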